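\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cl}{\overline}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\sz}{sz}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}

\title{Essential dimension and free skew fields}
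\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite-dimensional algebra over an algebraically closed field, and let $r_A(n)$ be the essential dimension of its representations of dimension at most $n$. If $A$ is wild, then $r_A(n)$ grows quadratically, because $A$ has families of modules depending on free non-commuting variables. We prove that such families account for all of this growth: for every $\varepsilon>0$, a single module over a free skew field, evaluated at generic matrices, attains $r_A(n)$ up to $\varepsilon n^2$. We obtain a variational formula for the leading coefficient of $r_A(n)$, with an explicit error term depending only on $\dim A$. In particular, this coefficient is computable. The same formula counts modules over a fixed finite field $\mathbb F_q$: there are $q^{\omega n^2+o(n^2)}$ of them in dimension at most $n$, where $\omega$ is at most the leading coefficient of $r_A(n)$.
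\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite-dimensional algebra over an algebraically closed field $k$. By Drozd's Theorem \cite{drozd}, either the indecomposable $A$-modules of each dimension lie in finitely many one-parameter families, or $A$ is \emph{wild}, which means that its representation theory contains that of a free algebra in two variables.

Scavia \cite{scavia} turned this alternative into a measurement. Let $r_A(n)$ be the least integer such that every module of dimension at most $n$, over every scalar extension of $A$, descends to a field of transcendence degree at most $r_A(n)$ over $k$. He showed that $r_A(n)$ is bounded, linear or quadratic according as $A$ is of finite, tame or wild type, and proposed
\[a_2(A)=\lim_{n\to\infty}\frac{r_A(n)}{n^2}\]
as a finer invariant of wild algebras. He computed it for path algebras of quivers, using the smoothness of their stacks of representations. For other algebras he raised the problems of the existence of the limit and of the size of $r_A(n)-a_2(A)n^2$.

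The quadratic lower bound in \cite{scavia}, like the earlier dimension estimates of de la Pe\~na \cite{delapena}, is obtained by substituting matrices into the family provided by Drozd's Theorem. This says nothing about the modules outside that family. Module varieties with relations have many components, and a large component in one dimension need not have an obvious counterpart in any other. It is thus natural to ask whether free variables are the real source of the quadratic growth, or only a way of detecting it. We show that they are the source.

To state the result we need one definition. Let $\D_r$ be the free skew field over $k$ on $x_1,\dots,x_r$, and let $R$ be a finite-dimensional $k$-algebra. A \emph{free point} of type $(r,c,d)$ is a submodule of $R^c\otimes\D_r$ of codimension $d$ whose coordinates, in some standard affine chart of the Grassmannian, include $x_1,\dots,x_r$. Thus $r$ coordinates are free variables, and the others are non-commutative rational functions of them. The choice of $c$ generators in a module of dimension $d$ accounts for $cd$ parameters, so we set
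\begin{equation}\label{omega}
\delta(R):=\sup\frac{r-cd}{d^2},\qquad \omega(A):=\sup_{\ell\geq1}\ \delta\bigl(A[z]/(z^\ell)\bigr).
\end{equation}
The first supremum is over all free points with $d\geq1$. The central variable $z$ keeps track of endomorphisms. These definitions make sense over any field.

If $G$ is an $A\otimes\D_r$-module of dimension $d$ over $\D_r$, we may describe it by matrices and replace $x_1,\dots,x_r$ by generic matrices of size $K$. For large $K$ this gives a module $G_K$ of dimension $dK$ over a purely transcendental extension of $k$.

\begin{thm}\label{main}
Let $A$ be an algebra of dimension $a$ over an algebraically closed field $k$.
\begin{enumerate}[label=(\alph*)]
\item Let $\ell\geq1$ and $m=540a^3\ell^4$. For every $n\geq m^{50m}$ we have
\[\left|\frac{r_A(n)}{n^2}-\omega(A)\right|\leq\frac{a+2}{\ell}.\]
Hence $a_2(A)=\omega(A)$, and
\[r_A(n)=\omega(A)n^2+O\bigl(n^2/(\log n)^{1/5}\bigr),\]
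with an implied constant depending only on $a$.
\item For every $\varepsilon>0$ there exist $r\geq0$ and an $A\otimes\D_r$-module $G$, of finite dimension $d\geq 1$ over $\D_r$, such that
\[\ed_kG_K\geq r_A(dK)-\varepsilon(dK)^2\]
for all sufficiently large $K$.
\end{enumerate}
\end{thm}

We add a few comments on the statement.
\begin{enumerate}[label=(\roman*)]
\item Part (a) holds over an arbitrary field, with $\omega(A_{\cl k})$ in place of $\omega(A)$.
\item It follows that $a_2(A)$ can be computed to any precision from the structure constants of $A$; see Corollary \ref{computable}.
\item The inequality $\liminf r_A(n)/n^2\geq\omega(A)$ is the easy half. For the other half we start from an arbitrary family of modules, in a single dimension, and produce a free point with almost the same density of parameters.
\item Part (b) is a statement about parameters. We do not claim that $G$ is strict in the sense of Drozd.
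\item For path algebras, $a_2(A)$ is rational and the error term is $O(n)$; see \cite[\S10]{scavia}. We do not know whether either fact holds in general.
\end{enumerate}

Our argument uses only the most formal properties of dimension, and these are shared by the logarithm of the number of points over a finite field. It therefore also counts modules. If $k$ is finite, let $i_A(n)$ be the number of isomorphism classes of $A$-modules of dimension at most $n$.

\begin{thm}\label{finite}
Let $A$ be an algebra of dimension $a$ over the field $k$ with $q$ elements.
\begin{enumerate}[label=(\alph*)]
\item The estimates of Theorem \ref{main}(a) hold with $\log_qi_A(n)$ in place of $r_A(n)$. In particular,
\[i_A(n)=q^{\omega(A)n^2+o(n^2)}.\]
\item We have $\omega(A)\leq a_2(A)=\sup_{k'}\omega(A_{k'})$, where $k'$ runs over the finite extensions of $k$.
\item We have $\omega(A)>0$ if and only if $A_{\cl k}$ is wild.
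\end{enumerate}
\end{thm}

This is an analogue for modules of the enumeration of $p$-groups by Higman \cite{higman} and Sims \cite{sims}. For quivers, the counting of representations goes back to Kac \cite{kac}. Note that $q$ is fixed. The module varieties are defined by about $n^2$ equations, so B\'ezout's Theorem bounds their number of points in terms of their dimension only up to a factor $2^{O(n^2)}$, which is as large as the main term. For the same reason, the known comparisons between point counts and dimension for bilinear equations \cite{akz,cohenmoshkovitz}, which hold up to a constant factor in the codimension, do not suffice. The inequality in (b) can be strict; see Example \ref{strict}.

Both theorems are deduced from a result on module varieties, of which the following is the simplest form.

\begin{thm}\label{varieties}
Let $R$ be a finite-dimensional $k$-algebra having a one-dimensional module, and let $\md_R(n)$ be the set of homomorphisms $R\to\Mat_n(k)$. Then
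\[(1+\delta(R))n^2+O\!\left(\frac{n^2\log\log n}{\log n}\right)=
\begin{cases}\dim\md_R(n),&\text{if $k$ is algebraically closed,}\\
\log_q\#\md_R(n),&\text{if $k=\mathbb F_q$.}\end{cases}\]
The implied constant depends only on $\dim R$.
\end{thm}

When $R$ is the group algebra of a finite group $\Gamma$, this gives the logarithmic asymptotics of $\#\Hom(\Gamma,\GL_n(\mathbb F_q))$ in every characteristic. Much sharper estimates are available when the group algebra is split semisimple; see Bate and Gullon \cite{bategullon}.

The proof runs as follows. We view a family of modules as a family of quotients of $R^c$, and gradually replace it by a free point. At each step, one new generator of the free point takes the place of a long block of generators of the family. The possible ways of attaching this generator form a subspace of a vector space over $\D_r$. This subspace depends on the member of the family, and a priori it varies in an infinite-dimensional Grassmannian. The key observation (Lemma \ref{short}) is that, for most generators in the block, it is described by a linear matrix of bounded size. It can therefore be made constant at a negligible cost.

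The tools that we borrow are the description of ranks over the free skew field due to Cohn \cite{cohn} and Fortin--Reutenauer \cite{fortinreutenauer}, a bound of Derksen and Makam \cite{derksenmakam}, and the comparison between essential dimension and the number of parameters in \cite{scavia}, which is based on \cite{bdh}. The device of counting pairs formed by a module and a nilpotent endomorphism is familiar from the theory of Kac polynomials.

\subsection*{Notational conventions}
Algebras are associative, unital, non-zero and, with the exception of free algebras and their localizations, finite-dimensional. Modules are left modules, and tensor products are over $k$. From now on $k$ is either algebraically closed or finite with $q$ elements. We denote by $R$ a $k$-algebra of dimension $e$ and by $A$ a $k$-algebra of dimension $a$, and we write $A_\ell:=A[z]/(z^\ell)$.

\section{Preliminaries on module varieties}\label{prelimmod}

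By a \emph{constructible set} we mean a constructible set of $k$-points of a $k$-variety; if $k$ is finite, this is any set of $k$-points. Maps between such sets are assumed to have constructible graphs. The \emph{size} of a constructible set $X$ is
\[\sz X:=\begin{cases}\dim X,&\text{if $k$ is algebraically closed,}\\ \log_q\#X,&\text{if $k$ is finite,}\end{cases}\]
with $\sz\emptyset=-\infty$. We have $\sz k^n=n$, and size does not increase on passing to a subset or an image. We will use the following two facts without further mention.
\begin{itemize}
\item[--] If all fibers of $X\to X'$ have size at most $b$, then $\sz X\leq\sz X'+b$. If they all have size at least $b$, then $\sz X\geq\sz X'+b$.
\item[--] If $X$ is a union of $T$ constructible sets, one of them has size at least $\sz X-\log_2T$.
\end{itemize}

\begin{lemma}\label{nilp}
Let $E$ be a subalgebra of $\Mat_n(k)$. The set of nilpotent elements of $E$ and the group $E^\times$ have size between $\dim E-n$ and $\dim E$.
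\end{lemma}

\begin{proof}
The semisimple quotient of $E$ is a product of algebras $\Mat_{n_i}(k_i)$, where the $k_i$ are fields. Every simple $E$-module is a composition factor of $k^n$, so $\sum n_i[k_i:k]\leq n$. The nilpotent elements of $\Mat_{n_i}(k_i)$ form a set of size $[k_i:k](n_i^2-n_i)$; for finite fields, see \cite{fineherstein}. This gives the first assertion. The second follows, because $1+f$ is invertible when $f$ is nilpotent.
\end{proof}

Let $\md_R(n)$ be as in Theorem \ref{varieties}, and set
\[\Delta_R(n):=\sz\md_R(n)-n^2.\]
If $\md_R(n)$ is non-empty, then $-n^2\leq\Delta_R(n)\leq en^2$. We denote by $\Quot(c,n)$ the set of submodules of $R^c$ of codimension $n$. Every subspace of $R^c$ is the row space of a square matrix, so $\sz\Quot(c,n)\leq e^2c^2$.

\begin{lemma}\label{quot}
\begin{enumerate}[label=(\alph*)]
\item We have $\sz\Quot(n,n)\geq n^2+\Delta_R(n)$.
\item Let $\Y\subseteq\Quot(c,n)$ be constructible, and let $W\subseteq\md_R(n)$ be the set of modules isomorphic to $R^c/Y$ for some $Y\in\Y$. Then
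\[\sz\Y+\sz\GL_n(k)\leq\sz W+cn.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A module structure on $k^n$ is determined by the kernel of the map $R^n\to k^n$ sending the standard generators to the standard basis.

(b) A point $Y\in\Y$, together with a basis of $R^c/Y$, is determined by the resulting point of $W$ and by the images in $k^n$ of the $c$ generators.
\end{proof}

Let $\md^h_A(n)\subseteq\md_A(n)$ be the set of modules whose endomorphism algebra has dimension $h$. The \emph{number of parameters} of $A$ is
\[\mu_A(n):=\max_{0\leq n'\leq n}\ \max_h\ \bigl(\sz\md_A^h(n')+h-n'^2\bigr)\geq0.\]

\begin{lemma}\label{params}
\begin{enumerate}[label=(\alph*)]
\item If $B$ is an algebra over an arbitrary field $F$, then $0\leq r_B(n)-\mu_{B_{\cl F}}(n)\leq n$.
\item If $k$ is finite, then $|\log_qi_A(n)-\mu_A(n)|\leq4n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $M$ be a module of dimension $n'\leq n$ over a scalar extension of $B$, and let $F(M)$ be its residue field in the stack of representations. By \cite[Lemmas 4.1 and 4.8]{scavia},
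\[0\leq\ed_FM-\trdeg_FF(M)\leq n'.\]
Let $X$ be the closure of the orbit of $M$ in the module variety over $F$. The field $F(M)$ is the field of $\GL_{n'}$-invariant rational functions on $X$, and a general stabilizer has dimension $\dim\End M$. By Rosenlicht's Theorem,
\begin{equation}\label{rosenlicht}
\trdeg_FF(M)=\dim X+\dim\End M-n'^2.
\end{equation}
The right-hand side is at most $\mu_{B_{\cl F}}(n)$. Equality holds for the generic point of a suitable component of some $\md^h(n')$.

(b) By Lemma \ref{nilp}, the size of every orbit in $\md_A^h(n')$ differs from $n'^2-h$ by at most $n'$. There are at most $(n+1)(n^2+1)\leq2^{3n}$ pairs $(n',h)$.
\end{proof}

The next lemma reduces the study of $\mu_A$ to that of the functions $\Delta_R$.

\begin{lemma}\label{reduction}
Let $\ell\geq1$ and $n\geq0$.
\begin{enumerate}[label=(\alph*)]
\item For every $n'\leq n$ we have $\Delta_{A_\ell}(n')\leq\mu_A(n)+2n$.
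\item For some $n'\leq n$ we have $\Delta_{A_\ell}(n')\geq\mu_A(n)-an^2/\ell-4n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An $A_\ell$-module is an $A$-module with an endomorphism. The part of $\md_{A_\ell}(n')$ lying over $\md_A^h(n')$ has size at most $\sz\md_A^h(n')+h$, and $h$ takes at most $n^2+1\leq 2^{2n}$ values.

(b) Write $\mu=\mu_A(n)$. After decreasing $n$, we may assume that the maximum defining $\mu$ is attained in dimension $n$. By Lemma \ref{nilp}, the pairs formed by a point of $\md_A(n)$ and a nilpotent endomorphism $f$ of it form a set of size at least $\mu+n^2-n$. There are at most $2^n$ conjugacy classes of nilpotent matrices. The class of $f$ has size at most $n^2-\dim E+n$, where $E\subseteq \Mat_n(k)$ is the centralizer of $f$. Hence, for some $f$,
\[\sz\Hom_{\mathrm{alg}}(A,E)-\dim E\geq\mu-3n.\]
Let $f'$ be the endomorphism of $k^n/f^\ell k^n$ induced by $f$, let $n'$ be the dimension of this space, and let $E'$ be the centralizer of $f'$. If $f$ has Jordan blocks of sizes $l_i$, then $\dim E=\sum_{i,j}\min(l_i,l_j)$, so $\dim E'\leq\dim E$. The kernel of $E\to E'$ is $\Hom_{k[z]}(k^n,f^\ell k^n)$. It has dimension at most $n^2/\ell$, because $f^\ell k^n$ has at most $n/\ell$ Jordan blocks. Therefore
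\[\sz\Hom_{\mathrm{alg}}(A,E')-\dim E'\geq\mu-3n-an^2/\ell.\]
The class of $f'$ has size at least $n'^2-n'-\dim E'$, and $f'^\ell=0$. The conclusion follows.
\end{proof}

\section{Preliminaries on free skew fields}\label{prelimfree}

Let $\Lambda=k\langle x_1,\dots,x_r\rangle$ be the free algebra, and let $\D=\D_r$ be its universal skew field of fractions; see \cite{cohn}. We have $\D_0=k$ and $\D_r\subseteq\D_{r+1}$.

A \emph{pencil} $L\colon F\to F'$ between finite-dimensional $k$-vector spaces is an expression $L=L_0+\sum L_ix_i$, where the $L_i\colon F\to F'$ are linear maps. It defines a map of right $\D$-vector spaces $F\otimes\D\to F'\otimes\D$. The words kernel, surjective and invertible always refer to this map. Every element of $\D$ has the form $uL^{-1}v$, where $L$ is an invertible pencil, and $u,v$ are a row and a column with entries in $k$; see \cite{cohnreutenauer}.

For a $k$-subspace $S\subseteq F$, set $LS:=\sum_{i=0}^rL_iS$. Over any field $k$ we have
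\begin{equation}\label{shrunk}
\dim_\D\ker L=\max_{S\subseteq F}\ (\dim S-\dim LS);
\end{equation}
see \cite[Corollary 6.3.6]{cohn} and \cite[Theorem 1]{fortinreutenauer}. The function $\phi(S)=\dim S-\dim LS$ satisfies
\begin{equation}\label{supermod}
\phi(S+S')+\phi(S\cap S')\geq\phi(S)+\phi(S').
\end{equation}

\begin{rmk}\label{definable}
By (\ref{shrunk}), $\dim_\D\ker L$ is a constructible function of the coefficients of $L$. If $\pi$ is a $k$-linear map on $F$, then
\[\dim\pi(\ker L)=\dim\ker L-\dim\ker\begin{pmatrix}L\\ \pi\end{pmatrix},\]
and a sum of two subspaces of the form $\pi(\ker L)$ has the same form. Hence the dimensions of such subspaces, and the inclusions between them, are constructible conditions. Together with Chevalley's Theorem, this shows that all the sets introduced in Sections \ref{freepoints} and \ref{construction} are constructible.
\end{rmk}

\begin{rmk}\label{extension}
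Let $k$ be finite, and let $L$ be a pencil over $k$. By (\ref{supermod}), there is a largest subspace attaining the maximum in (\ref{shrunk}) over $\cl k$, and it descends to $k$. Thus the rank of a pencil, and by linearization that of any matrix over $\Lambda$, is unchanged by algebraic extensions of $k$. It follows that the free skew field over $\cl k$ is the union of the free skew fields over the finite extensions of $k$.
\end{rmk}

The following consequence of (\ref{shrunk}) is the main point of the proof. It says that, however long a filtration is, the graded pieces of the kernel of a pencil can be described by pencils whose \emph{total} size is at most that of the original one.

\begin{lemma}\label{short}
Let $\sigma\colon F\to F'$ be a pencil, let $0=F_0\subseteq F_1\subseteq\dots\subseteq F_c=F$ be $k$-subspaces, and set $H_t:=\ker\sigma\cap(F_t\otimes\D)$. There exist integers $b_1,\dots,b_c\geq0$ with $\sum b_t\leq\dim F$, surjective pencils $L^{(t)}$ with source $k^{b_t}$, and linear maps $\pi_t\colon k^{b_t}\to F_t/F_{t-1}$, such that $\pi_t$ maps $\ker L^{(t)}$ isomorphically onto the image of $H_t$ in $(F_t/F_{t-1})\otimes\D$.
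\end{lemma}

\begin{proof}
Let $\phi(S)=\dim S-\dim\sigma S$, and let $S_t$ maximize $\phi$ among the subspaces of $F_t$. We have $\phi(S_t\cap S_{t-1})\leq\phi(S_{t-1})$, so $S_t+S_{t-1}$ is also a maximizer, by (\ref{supermod}). We may therefore assume that $S_{t-1}\subseteq S_t$ for all $t$.

The pencil $S_t\to\sigma S_t$ has a kernel of dimension at least $\phi(S_t)$. This kernel is contained in $H_t$, which has dimension $\phi(S_t)$ by (\ref{shrunk}). Hence the pencil $S_t\to\sigma S_t$ is surjective, with kernel $H_t$. By the snake lemma, the induced pencil
\[L^{(t)}\colon S_t/S_{t-1}\to\sigma S_t/\sigma S_{t-1}\]
is surjective, with kernel $H_t/H_{t-1}$. Take $b_t=\dim S_t/S_{t-1}$, and let $\pi_t$ be induced by the inclusion $S_t\subseteq F_t$.
\end{proof}

We now recall how to substitute matrices for the variables. If $L$ is an invertible pencil, let $\Lambda[L^{-1}]\subseteq\D$ be the subalgebra generated by $\Lambda$ and the entries of $L^{-1}$. For an $r$-tuple $\xi$ of square matrices of size $K$, set $L(\xi):=L_0\otimes1+\sum L_i\otimes\xi_i$. The next lemma is well known.

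\begin{lemma}\label{evaluation}
Let $k'/k$ be a field extension, and let $\xi\in\Mat_K(k')^r$ be such that $L(\xi)$ is invertible. Then $x_i\mapsto\xi_i$ extends to a homomorphism $\Lambda[L^{-1}]\to\Mat_K(k')$.
\end{lemma}

\begin{proof}
A polynomial in the $x_i$ and the entries of $L^{-1}$ may be written as $u\widetilde L^{-1}v$, where $u,v$ are constant and $\widetilde L$ is a block triangular pencil whose diagonal blocks are $L$ or $1$. The same formula gives the value of the polynomial at $\xi$. We must show that this value is zero when $u\widetilde L^{-1}v=0$ in $\D$. In that case the pencil $\left(\begin{smallmatrix}\widetilde L&v\\u&0\end{smallmatrix}\right)$ has a non-zero kernel. By (\ref{shrunk}), it maps some $k$-subspace into a smaller one, so its value at $\xi$ has a kernel of dimension at least $K$. The Schur complement of $\widetilde L(\xi)$, which has size $K$, is therefore zero.
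\end{proof}

\begin{lemma}\label{domain}
Let $L$ be an invertible pencil of size $b\geq2$, and let $\mathcal U_K$ be the set of $\xi\in\Mat_K(k)^r$ such that $L(\xi)$ is invertible.
\begin{enumerate}[label=(\alph*)]
\item If $k$ is algebraically closed and $K\geq b$, then $\mathcal U_K$ is open and non-empty.
\item If $K$ is a positive multiple of $K_0:=2b^2$, then $\sz\mathcal U_K\geq rK^2-(r+b^2)K_0K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (\ref{shrunk}), the homogeneous pencil $\sum_{i=0}^rL_ix_i$ is invertible. By \cite[Theorem 1.8 and Proposition 1.12]{derksenmakam}, for every $K\geq b-1$ there are matrices $T_i$ of size $K$ such that $\sum L_i\otimes T_i$ is invertible. We may take $T_0$ invertible, and then $(T_0^{-1}T_i)_i\in\mathcal U_K$.

(b) We first find a point $\xi^0\in\mathcal U_{K_0}$. By (a), only finite $k$ needs attention. By (a) and Remark \ref{extension}, $\det L(\xi)$ is a non-zero polynomial of degree at most $b^2$ on $\Mat_b(\cl k)^r$. The extension of $k$ of degree $2b$ has more than $b^2$ elements, so the polynomial is non-zero at some point defined over it. Restriction of scalars gives $\xi^0$.

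Now let $\xi\in\mathcal U_K$, let $L':=L-L_0$, and consider tuples of block matrices $\left(\begin{smallmatrix}\xi&\beta\\ \gamma&\xi^0\end{smallmatrix}\right)$. Such a tuple belongs to $\mathcal U_{K+K_0}$ as soon as $L'(\gamma)L(\xi)^{-1}L'(\beta)=0$. For fixed $\xi$ and $\beta$, these are $b^2K_0^2$ homogeneous linear equations in $\gamma$. Thus
\[\sz\mathcal U_{K+K_0}\geq\sz\mathcal U_K+2rKK_0-b^2K_0^2,\]
and (b) follows by induction.
\end{proof}

\section{Free points}\label{freepoints}

We regard $R^c\otimes\D$ as a left module over $R\otimes\D$. Once a $k$-basis of $R^c$ is chosen, its elements are row vectors, on which $R$ acts by matrices with entries in $k$.

\begin{defin}\label{deffree}
A \emph{free point} of type $(r,c,d)$ is a submodule $\Omega\subseteq R^c\otimes\D_r$ which, in some $k$-basis of $R^c$, is the row space of a matrix $(1\ \ Z)$, where $Z$ has $d$ columns and each of $x_1,\dots,x_r$ is an entry of $Z$. If $d\geq1$, the \emph{density} of $\Omega$ is $(r-cd)/d^2$.

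We say that $\Omega$ has \emph{complexity} at most $g$ if, for some such basis,
\begin{enumerate}[label=(\roman*)]
\item the entries of $Z$ lie in $\Lambda[L^{-1}]$ for an invertible pencil $L$ of size at most $g$;
\item the $R\otimes\D_r$-module $\Omega$ has a finite presentation with at most $g$ generators, among which are the rows of $(1\ \ Z)$, and with relations whose coefficients lie in $R+Rx_1+\dots+Rx_r$.
\end{enumerate}
\end{defin}

Clearly $d\leq ec$ and $r\leq e^2c^2$, and $r=0$ if $d=0$. Every free point satisfies (i) for some $L$. The number $\delta(R)$ of (\ref{omega}) is the supremum of the densities. The zero submodule of $R$ shows that $\delta(R)\geq-1/e$, and hence that $\omega(A)\geq0$.

Let $L$ be as in (i), and let $\xi\in\mathcal U_K$. We denote by $\Omega(\xi)\subseteq R^c\otimes k^K$ the row space of $(1\ \ Z(\xi))$. The stability of $\Omega$ under $R$ is expressed by polynomial identities in the entries of $Z$, which are preserved by Lemma \ref{evaluation}. We obtain a map
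\begin{equation}\label{embedding}
\mathcal U_K\to\Quot(cK,dK),\qquad \xi\mapsto\Omega(\xi).
\end{equation}
It is injective, because each $\xi_i$ is a block of $Z(\xi)$.

\begin{lemma}\label{lower}
Let $\Omega$ be a free point of type $(r,c,d)$, and assume that (i) holds for a pencil of size $b\geq2$. For every positive multiple $K$ of $2b^2$,
\[\Delta_R(dK)\geq(r-cd)K^2-\bigl(2b^2(r+b^2)+d\bigr)K.\]
In particular, $\delta(R)\leq\limsup\Delta_R(n)/n^2\leq e$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{quot}(b) to the image of (\ref{embedding}), and use Lemmas \ref{nilp} and \ref{domain}(b).
\end{proof}

In the rest of this section we explain how to attach one more generator to a free point. Fix a free point $\Omega$ of type $(r,j,d)$ and complexity at most $g$, and a presentation as in (ii), with generators $\gamma_1,\dots,\gamma_g$ (some of which may be zero). For a finite-dimensional $R$-module $M$, set
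\[H(M):=\Hom_{R\otimes\D}(\Omega,M\otimes\D),\qquad h(\Omega,M):=\dim_\D H(M).\]
Here $H(M)$ is a right $\D$-vector space. Evaluation at the $\gamma_i$ identifies it with the kernel of a pencil $\sigma_M$ with source $M^g$, given by the relations. If $M'\subseteq M$ is a submodule, then $H(M')=H(M)\cap(M'^g\otimes\D)$. Since $\dim_\D\Omega\leq ej$, we have
\begin{equation}\label{hbound}
h(\Omega,M)\leq ej\dim M.
\end{equation}

\begin{defin}
A \emph{pattern} of width $b$ is a triple $\theta=(I,L,\pi)$, where $I$ is a left ideal of $R$, $L\colon k^b\to k^{b'}$ is a surjective pencil, and $\pi\colon k^b\to(R/I)^g$ is a linear map which sends $\ker L$ isomorphically onto a subspace $V_\theta$ of $H(R/I)$. We set
\[n(\theta):=\dim R/I,\qquad \nu(\theta):=\dim_\D V_\theta=b-b'.\]
\end{defin}

Let $\theta$ be a pattern, and let $M'$ be an $R$-module. For $u\in\Hom_R(I,M')$, let
\[0\to M'\to M'_u\to R/I\to0\]
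be the pushout of $0\to I\to R\to R/I\to0$ along $u$. We define
\[U(\theta,M'):=\{u\in\Hom_R(I,M'):\ \text{every $v\in V_\theta$ lifts to $H(M'_u)$}\}.\]
The obstruction to lifting $v$ lies in $\Ext^1(\Omega,M'\otimes\D)$ and depends linearly on $u$. Hence $U(\theta,M')$ is a $k$-vector space.

\begin{prop}\label{attach}
Let $\theta$ be a pattern of width $b$. There exists a free point $\Omega^+$ of type $(r+\nu(\theta),\,j+1,\,d+n(\theta))$ and complexity at most $g+e(b+1)$ such that
\[h(\Omega^+,M)\geq h(\Omega,M)+\dim_kU(\theta,M')\]
for all finite-dimensional $R$-modules $M'\subseteq M$.
\end{prop}

\begin{proof}
Write $\theta=(I,L,\pi)$, $N=R/I$ and $\nu=\nu(\theta)$. Let $\D'=\D_{r+\nu}$, with new variables $y=(y_1,\dots,y_\nu)^T$, and let $\Omega'=\D'\otimes_\D\Omega$. Choose a basis $(\iota_\alpha)$ of $I$, a complement $C$ of $I$ in $R$, and a basis of $C\cong N$.

An element of $H(N)$ is determined by its values on the rows of $(1\ \ Z)$. Among the coordinates of these values we may thus select $\nu$ which form a coordinate system on $V_\theta$. Let $\epsilon\colon N^g\to k^\nu$ be the corresponding projection. The square pencil $\widetilde L=\left(\begin{smallmatrix}L\\ \epsilon\pi\end{smallmatrix}\right)$ has zero kernel, so it is invertible. Set
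\[\eta:=\widetilde L^{-1}\begin{pmatrix}0\\y\end{pmatrix}\in\D'^{\,b},\qquad v:=\pi\eta.\]
Then $v=\sum v_ly_l$ with $v_l\in V_\theta$. In particular, $v$ is a homomorphism $\Omega'\to N\otimes\D'$. We define
\[\Omega^+:=\{(\rho,\gamma)\in(R\otimes\D')\oplus\Omega':\ \rho\equiv v(\gamma)\bmod I\otimes\D'\}.\]
This is a submodule of $R^{j+1}\otimes\D'$, and there is an exact sequence
\begin{equation}\label{ses}
0\to I\otimes\D'\to\Omega^+\to\Omega'\to0.
\end{equation}

Let $\widehat v_i\in C\otimes\D'$ be the lift of $v(\gamma_i)$, and let $\gamma_i^+:=(\widehat v_i,\gamma_i)$. The $\iota_\alpha$, together with the $\gamma_i^+$ for which $\gamma_i$ is a row of $(1\ \ Z)$, are the rows of a matrix $(1\ \ Z^+)$ with row space $\Omega^+$. The non-zero entries of $Z^+$ are those of $Z$ and coordinates of the $\widehat v_i$. These coordinates are $k$-linear combinations of $\eta_1,\dots,\eta_b$, and they include $y_1,\dots,y_\nu$ because $\epsilon v=y$. Hence $\Omega^+$ is a free point of the stated type, and condition (i) holds for the direct sum of the old pencil and $\widetilde L$.

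For condition (ii), we take as generators the $\iota_\alpha$, the $\gamma_i^+$, and the elements $\tau_{\beta\alpha}:=\eta_\beta\iota_\alpha$ for $1\leq\beta\leq b$. There are at most $g+e(b+1)$ of them. We impose three kinds of relations.
\begin{itemize}
\item[--] The relations defining the $R$-module $I$.
\item[--] For each $\alpha$, the relations $\widetilde L\cdot(\tau_{\beta\alpha})_\beta=\left(\begin{smallmatrix}0\\y\end{smallmatrix}\right)\iota_\alpha$. Since $\widetilde L$ is invertible, they are equivalent to $\tau_{\beta\alpha}=\eta_\beta\iota_\alpha$.
\item[--] For each relation $\sum\sigma_i\gamma_i=0$ of $\Omega$, a relation expressing $\sum\sigma_i\gamma_i^+=\sum\sigma_i\widehat v_i$ in terms of the $\tau_{\beta\alpha}$. This element lies in $I\otimes\D'$, and its coordinates are $k$-linear combinations of the $\eta_\beta$ and the $x_l\eta_\beta$. So the coefficients may be taken of degree at most one.
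\end{itemize}
By (\ref{ses}), this is a presentation of $\Omega^+$.

It remains to prove the inequality. By (\ref{ses}), the restriction map
\[\Hom(\Omega^+,M\otimes\D')\to\Hom_R(I,M)\otimes\D'\]
has a kernel of dimension $h(\Omega,M)$. It is enough to show that its image contains every $u\in U(\theta,M')$. Let $\psi\colon R\to M'_u$ be the canonical map, which extends $u$ and lifts $R\to N$. Lift each $v_l$ to $\widetilde v_l\in H(M'_u)$, and set $\widetilde v=\sum\widetilde v_ly_l$. The homomorphism
\[\Omega^+\to M'_u\otimes\D',\qquad(\rho,\gamma)\mapsto\psi(\rho)-\widetilde v(\gamma)\]
takes values in $M'\otimes\D'\subseteq M\otimes\D'$, and its restriction to $I$ is $u$.
\end{proof}

\section{Construction of dense free points}\label{construction}

This section is devoted to the following result, from which all the theorems of the Introduction will be derived.

\begin{thm}\label{dense}
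Let $m\geq540e^3$ and $s\geq m^{26m}$ be integers, and assume that $\md_R(s)$ is non-empty. There exists a free point of type $(r,j,d)$, with $j<3m$ and $d\geq1$, of complexity at most $m^{12m}$ and density at least
\[\frac{\Delta_R(s)}{s^2}-\frac{540e^3}{m}.\]
\end{thm}

We fix $m$ and $s$, and set
\[\lambda:=\Delta_R(s)/s^2\in[-1,e],\qquad p:=\lfloor s/m\rfloor\geq m^{25m}.\]
Each generator of the free point will stand for $p$ generators of a module. To keep the total number of generators and the total dimension close to $s$, we use the polynomial
\[P(c,n):=cn+\lambda n^2+12e^2(c-s)^2+(n-s)^2.\]
Its homogeneous part of degree two, $Q(c,n)=cn+(\lambda+1)n^2+12e^2c^2$, satisfies
\begin{equation}\label{Qbound}
0\leq Q(c,n)\leq15e^3c^2\qquad\text{for }0\leq n\leq ec.
\end{equation}

\begin{defin}
A \emph{family} is a non-empty constructible set $\Y\subseteq\Quot(c,n)$, for some $n$ and some $0\leq c\leq s$. If $\Omega$ is a free point of type $(r,j,d)$, we set
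\begin{align*}
h(\Omega,\Y)&:=\min_{Y\in\Y}h(\Omega,R^c/Y),\\
\Psi(\Omega,\Y)&:=p^2r+p\,h(\Omega,\Y)+\sz\Y-P(pj+c,\,pd+n).
\end{align*}
For fixed $\Omega$, this takes finitely many values. We denote the largest by $\Psi(\Omega)$, and say that $\Y$ is \emph{optimal} for $\Omega$ if it attains it.
\end{defin}

Informally, the three positive terms count the parameters of $\Omega$ evaluated at matrices of size $p$, of an extension between this module and a member of $\Y$, and of $\Y$ itself.

\begin{prop}\label{step}
Let $\Omega$ be a free point of type $(r,j,d)$, with $j<3m$, and of complexity at most $g:=m^{4j}$. Assume that some optimal family $\Y\subseteq\Quot(c,n)$ has $c\geq p$. Then there exists a free point $\Omega^+\subseteq R^{j+1}\otimes\D_{r^+}$ of complexity at most $m^{4(j+1)}$ such that
\[\Psi(\Omega^+)\geq\Psi(\Omega)-35e^3p^2.\]
\end{prop}

\begin{proof}
Let $b:=m^3g\leq m^{12m}$, and let $\Theta$ be the set of patterns of width at most $b$. Such a pattern is given by two integers in $[0,b]$, a subspace of $R$, and at most $(r+1)b^2+egb$ coefficients. Since $r\leq9e^2m^2\leq m^3$, we get
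\begin{equation}\label{theta}
\sz\Theta\leq m^4b^2\leq p.
\end{equation}

\emph{Step 1: describing the members of $\Y$.} Let $Y\in\Y$ and $M=R^c/Y$. For $0\leq t\leq c$, let $Y_t:=Y\cap R^t$, so that $M_t:=R^t/Y_t$ is the submodule of $M$ generated by the first $t$ generators. Then $M_t/M_{t-1}=R/I_t$ for a left ideal $I_t$. Multiplication of the $t$-th generator by $I_t$ gives a map $u_t\in\Hom_R(I_t,M_{t-1})$, and $M_t=(M_{t-1})_{u_t}$. The triple $(Y_{t-1},I_t,u_t)$ determines $Y_t$.

Let $V_t$ be the image of $H(M_t)\to H(R/I_t)$, so that
\[\dim V_t=h(\Omega,M_t)-h(\Omega,M_{t-1}).\]
We apply Lemma \ref{short} to the pencil $\sigma_M$ and the subspaces $M_t^g\subseteq M^g$. It shows that $V_t=V_\theta$ for a pattern $\theta$ with ideal $I_t$ and width $b_t$, where $\sum b_t\leq g\dim M\leq ges$. If $b_t\leq b$, let $\theta_t$ be this pattern. Otherwise, let $\theta_t$ be the pattern with ideal $I_t$ and width zero.

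The second case occurs for at most $es/m^3$ values of $t$, and $\dim V_t\leq3e^2m$ by (\ref{hbound}). The total dimension discarded in this way is at most $3e^3s/m^2\leq p$.

From now on, $t$ ranges over the $p$ integers with $c-p<t\leq c$. We have shown that for every $Y\in\Y$ there are patterns $\theta_t\in\Theta$, with ideals $I_t$, such that
\begin{equation}\label{description}
u_t\in U(\theta_t,M_{t-1})\ \text{ for all }t,\qquad h(\Omega,M)\leq h(\Omega,M_{c-p})+\sum_t\nu(\theta_t)+p.
\end{equation}

\emph{Step 2: counting.} Consider the set of all tuples $(Y,(\theta_t)_t)\in\Y\times\Theta^p$ with these properties. We partition it according to the values of the integers
\[h':=h(\Omega,M_{c-p}),\quad n_t:=n(\theta_t),\quad\nu_t:=\nu(\theta_t),\quad w_t:=\dim U(\theta_t,M_{t-1}).\]
These are $3p+1$ integers in $[0,s^3]$. As $p\geq\sqrt s$ and $s$ is large, there are at most $2^{p^2}$ parts. Hence there is a part $\cZ$ whose image $\Y_1$ in $\Y$ satisfies
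\begin{equation}\label{y1}
\sz\Y_1\geq\sz\Y-p^2.
\end{equation}
We fix $\cZ$, and with it the numbers $h',n_t,\nu_t,w_t$. Let
\[\Y'\subseteq\Quot\Bigl(c-p,\ n-\sum_tn_t\Bigr)\]
be the family of the truncations $Y_{c-p}$, for $Y\in\Y_1$. A point of $\cZ$ is recovered from $Y_{c-p}$ by choosing, for each $t$ in turn, a pattern $\theta_t\in\Theta$ and a vector $u_t$ in a space of dimension $w_t$. By (\ref{theta}), $\sz\cZ\leq\sz\Y'+p^2+\sum w_t$. Together with (\ref{y1}) and (\ref{description}), this gives
\begin{equation}\label{twobounds}
\sz\Y\leq\sz\Y'+\sum_tw_t+2p^2,\qquad h(\Omega,\Y)\leq h(\Omega,\Y')+\sum_t\nu_t+p.
\end{equation}

\emph{Step 3: using optimality.} Let $dP$ be the differential of $P$ at $(pj+c,pd+n)$. On passing from $\Y$ to $\Y'$, the value of $P$ changes by
\[-\sum_tdP(1,n_t)+Q\Bigl(p,\sum_tn_t\Bigr).\]
Since $\Psi(\Omega,\Y')\leq\Psi(\Omega,\Y)$, the inequalities (\ref{twobounds}) and (\ref{Qbound}) yield
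\[\sum_t\bigl(p\nu_t+w_t-dP(1,n_t)\bigr)\geq-3p^2-15e^3p^2.\]
We may therefore fix an index $t$ such that
\begin{equation}\label{goodindex}
p\nu_t+w_t-dP(1,n_t)\geq-18e^3p.
\end{equation}

\emph{Step 4: attaching a generator.} Consider the set of pairs $(Y,\theta_t)$ coming from points of $\cZ$. It surjects onto $\Y_1$. By (\ref{theta}) and (\ref{y1}), its fiber $\Y_2$ over some $\theta\in\Theta$ satisfies
\[\sz\Y_2\geq\sz\Y-p^2-p\geq\sz\Y-2p^2.\]
Let $\Omega^+$ be the free point associated with $\theta$ by Proposition \ref{attach}. It has type $(r+\nu_t,j+1,d+n_t)$ and complexity at most $g+e(b+1)\leq m^4g$. For every $Y\in\Y_2$ we have $\dim U(\theta,M_{t-1})=w_t$, so
\[h(\Omega^+,\Y_2)\geq h(\Omega,\Y)+w_t.\]
On passing from $(\Omega,\Y)$ to $(\Omega^+,\Y_2)$, the value of $P$ changes by $p\,dP(1,n_t)+Q(p,pn_t)$. By (\ref{Qbound}) and (\ref{goodindex}),
\begin{align*}
\Psi(\Omega^+,\Y_2)-\Psi(\Omega,\Y)&\geq p\bigl(p\nu_t+w_t-dP(1,n_t)\bigr)-2p^2-15e^3p^2\\
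&\geq-35e^3p^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
We start from the free point $\Omega_0$ of type $(0,0,0)$. By Lemma \ref{quot}(a),
\[\Psi(\Omega_0)\geq\sz\Quot(s,s)-s^2-\lambda s^2\geq0.\]
We apply Proposition \ref{step} for as long as its hypotheses hold. This produces free points $\Omega_j\subseteq R^j\otimes\D_{r_j}$, with $j\leq3m$, of complexity at most $m^{4j}$, such that
\begin{equation}\label{psilower}
\Psi(\Omega_j)\geq-35e^3jp^2\geq-105e^3s^2/m.
\end{equation}

We claim that $j=3m$ is never reached. For a family $\Y\subseteq\Quot(c,n)$, let $\widetilde c:=pj+c$. We have $r_j\leq e^2j^2$, $h(\Omega_j,\Y)\leq e^2jc$ and $\sz\Y\leq e^2c^2$. Moreover, the second argument of $P$ is at most $e\widetilde c$, and $\lambda\geq-1$. Hence
\[\Psi(\Omega_j,\Y)\leq2e^2\widetilde c^{\,2}-12e^2(\widetilde c-s)^2.\]
If $j=3m$, then $\widetilde c\geq2s$, and the right-hand side is at most $-e^2\widetilde c^{\,2}\leq-4s^2$. This contradicts (\ref{psilower}).

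The process therefore ends with a free point $\Omega$ of type $(r,j,d)$, where $j<3m$, having an optimal family $\Y\subseteq\Quot(c,n)$ with $c<p$. The contribution of this family is negligible. Indeed,
\[p\,h(\Omega,\Y)+\sz\Y\leq(3m+1)e^2p^2\leq4e^2s^2/m.\]
The two partial derivatives of $P$ at $(pj,pd)$ are at least $-24e^2s$ and $-2s$, and $Q(c,n)\geq0$, so
\[P(pj+c,pd+n)\geq P(pj,pd)-26e^2s^2/m.\]
Set $\varepsilon:=135e^3/m\leq1/4$. From (\ref{psilower}) we get $p^2r-P(pj,pd)\geq-\varepsilon s^2$, and therefore
\[p^2(r-jd-\lambda d^2)\geq(pd-s)^2-\varepsilon s^2.\]
If $pd\geq s/2$, the density of $\Omega$ is at least $\lambda-4\varepsilon$, as required. If $pd<s/2$, the right-hand side is positive. Then $d\geq1$, since $d=0$ would imply $r=0$, and the density of $\Omega$ is greater than $\lambda$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{varieties}}\label{proofs}

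\begin{prop}\label{deltaestimate}
Let $m\geq540e^3$ be an integer.
\begin{enumerate}[label=(\alph*)]
\item If $n\geq m^{26m}$, then $\Delta_R(n)\leq(\delta(R)+540e^3/m)\,n^2$.
\item If $n\geq m^{50m}$, there exists $n'\leq n$ such that $n'^2\geq(1-1/m)n^2$ and
\[\Delta_R(n')\geq(\delta(R)-543e^3/m)\,n^2.\]
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) is immediate from Theorem \ref{dense}.

(b) By Lemma \ref{lower}, there are arbitrarily large $s$ with $\Delta_R(s)/s^2\geq\delta(R)-1/m$. Theorem \ref{dense} then gives a free point of type $(r,j,d)$ and density $\delta'\geq\delta(R)-541e^3/m$, with $r\leq m^3$, $d\leq m^2$, and complexity at most $b:=m^{12m}$. Adding an identity block, we may assume that its pencil has size exactly $b$.

Let $K$ be the largest multiple of $2b^2$ such that $n':=dK\leq n$. Then $n-n'\leq m^{25m}$, so $n^2-n'^2\leq n^2/m$. By Lemma \ref{lower},
\[\Delta_R(n')\geq\delta'n'^2-5b^4n\geq\delta'n'^2-n^2/m.\]
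Since $\delta'\leq e$, this is at least $(\delta'-2e/m)n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{varieties}]
Taking direct sums with a one-dimensional module shows that $\sz\md_R(n)$ is non-decreasing. By Proposition \ref{deltaestimate},
\[\bigl|\sz\md_R(n)-(1+\delta(R))n^2\bigr|\leq544e^3n^2/m\]
whenever $m\geq540e^3$ and $n\geq m^{50m}$. For large $n$, take $m=\lfloor\log n/(50\log\log n)\rfloor$.
\end{proof}

\begin{prop}\label{muestimate}
Let $\ell\geq1$, $m=540a^3\ell^4$ and $n\geq m^{50m}$. Then
\[\left|\frac{\mu_A(n)}{n^2}-\omega(A)\right|\leq\frac{a+3/2}{\ell}.\]
\end{prop}

\begin{proof}
Let $R=A_\ell$, so that $e=a\ell$, and let $\delta_\ell:=\max(\delta(R),0)$. Since $\omega(A)\geq0$, we have $\omega(A)=\sup_\ell\delta_\ell$.

For the moment, let $m\geq540e^3$ be arbitrary, and let $n\geq m^{50m}$. For every $n'\leq n$ we have $\Delta_R(n')\leq(\delta_\ell+540e^3/m)n^2$. This follows from Proposition \ref{deltaestimate}(a) if $n'\geq m^{26m}$, and from $\Delta_R(n')\leq en'^2$ otherwise. We combine this with Lemma \ref{reduction}, Proposition \ref{deltaestimate}(b) and the inequality $\mu_A(n)\geq0$, and obtain
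\begin{equation}\label{sandwich}
\delta_\ell-\frac{543e^3}{m}-\frac2n\ \leq\ \frac{\mu_A(n)}{n^2}\ \leq\ \delta_\ell+\frac{540e^3}{m}+\frac a\ell+\frac4n.
\end{equation}
Letting first $n$ and then $m$ tend to infinity, we see that
\[\delta_\ell\leq\liminf_{n\to\infty}\frac{\mu_A(n)}{n^2}\leq\limsup_{n\to\infty}\frac{\mu_A(n)}{n^2}\leq\delta_\ell+\frac a\ell\]
for every $\ell$. Hence $\mu_A(n)/n^2$ converges to $\omega(A)$, and $\delta_\ell\leq\omega(A)\leq\delta_\ell+a/\ell$. It remains to take $m=540a^3\ell^4$ in (\ref{sandwich}), for which $540e^3/m=1/\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The inequality follows from Proposition \ref{muestimate} and Lemma \ref{params}(a), over an arbitrary field. If $n$ is large in terms of $a$, we may take $\ell=\lfloor(\log n)^{1/5}\rfloor$.

(b) Choose $\ell$ and a free point $\Omega$ for $A_\ell$, of type $(r,c,d)$ and density greater than $\omega(A)-\varepsilon/2$. Let $G:=(A_\ell^c\otimes\D_r)/\Omega$, regarded as an $A\otimes\D_r$-module. In the basis given by the last $d$ coordinates, $A_\ell$ acts on $G$ by matrices with entries in $\Lambda[L^{-1}]$, where $L$ is as in Definition \ref{deffree}(i). By Lemmas \ref{evaluation} and \ref{domain}(a), $G_K$ is defined for all large $K$.

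Let $n=dK$, and let $W\subseteq\md_{A_\ell}(n)$ be the set of modules isomorphic to $A_\ell^{cK}/\Omega(\xi)$ for some $\xi\in\mathcal U_K$. It is irreducible, being an image of $\GL_n\times\mathcal U_K$. Since (\ref{embedding}) is injective, Lemma \ref{quot}(b) gives
\[\dim W-n^2\geq(r-cd)K^2.\]
Let $X$ be the closure of the image of $W$ in $\md_A(n)$. This is the closure of the orbit of $G_K$. A general fiber of $W\to X$ consists of endomorphisms of a general member of $X$, so it has dimension at most $\dim\End G_K$. By (\ref{rosenlicht}),
\[\ed_kG_K\geq\trdeg_kk(G_K)\geq\dim W-n^2\geq(\omega(A)-\varepsilon/2)\,n^2.\]
We conclude by (a).
\end{proof}

\begin{cor}\label{computable}
There is an algorithm which, given the structure constants of an algebra $A$ over a number field or a finite field, and a rational number $\varepsilon>0$, returns a rational number within $\varepsilon$ of $a_2(A)$.
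\end{cor}

\begin{proof}
For a given $n$, the number of parameters of $A$ over an algebraic closure is computed by elimination theory, from the dimensions of finitely many explicit constructible sets. Proposition \ref{muestimate} says which $n$ to take.
\end{proof}

\section{Algebras over finite fields}\label{finitefields}

In this section $k$ has $q$ elements.

\begin{proof}[Proof of Theorem \ref{finite}]
(a) Combine Proposition \ref{muestimate} and Lemma \ref{params}(b).

(b) By Remark \ref{extension}, a free point over a finite extension of $k$ gives one of the same type over $\cl k$, and every free point over $\cl k$ arises in this way. Hence $\omega(A_{\cl k})=\sup_{k'}\omega(A_{k'})$. By Lemma \ref{params}(a) and Proposition \ref{muestimate}, the left-hand side is $a_2(A)$.

(c) By Drozd's Theorem and \cite[Theorem 1.1]{scavia}, $a_2(A)>0$ if and only if $A_{\cl k}$ is wild. In view of (b), it suffices to show that
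\begin{equation}\label{restriction}
\omega(A)\geq\omega(A_{k'})/l
\end{equation}
for an extension $k'/k$ of degree $l$. An $A_{k'}$-module $M$ of dimension at most $n$ restricts to an $A$-module of dimension at most $ln$. Since $M$ is a direct summand of $M\otimes_kk'$, the Krull--Schmidt Theorem shows that at most $2^{ln}$ isomorphism classes have the same restriction. Thus $i_A(ln)\geq2^{-ln}i_{A_{k'}}(n)$, and (\ref{restriction}) follows from (a).
\end{proof}

As an application, we show that a random module over a wild algebra is almost indecomposable.

\begin{cor}
Assume that $A_{\cl k}$ is wild, and let $0<\varepsilon<1$. Among the isomorphism classes of $A$-modules of dimension at most $n$, the proportion of those having an indecomposable summand of dimension greater than $(1-\varepsilon)n$ tends to $1$ as $n\to\infty$.
\end{cor}

\begin{proof}
Since $\omega(A)>0$, we may choose $\omega'>\omega(A)$ with $(1-\varepsilon)\omega'<\omega(A)$. By Theorem \ref{finite}(a), there is a constant $C$ such that $\log_qi_A(l)\leq\omega'l^2+C$ for all $l$. If the indecomposable summands of a module have dimensions $l_i\leq(1-\varepsilon)n$, then $\sum l_i^2\leq(1-\varepsilon)n^2$. There are at most $2^n$ sequences $(l_i)$. Hence the number of such modules is at most $q^{(1-\varepsilon)\omega'n^2+O(n)}$, which is $o(i_A(n))$.
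\end{proof}

\section{Examples}\label{examples}

\begin{example}\label{kronecker}
Let $A$ be the path algebra of the Kronecker quiver with $r\geq3$ arrows $\alpha_1,\dots,\alpha_r$. Let $e_1$ and $e_2$ be the idempotents of the source and the sink, so that $\alpha_i=e_2\alpha_ie_1$. The elements $\alpha_i-x_ie_2$ span a free point of type $(r,1,2)$ in $A\otimes\D_r$. Its density is $(r-2)/4$, which is the value of $a_2(A)$ found in \cite[\S11]{scavia}. Hence
\[\omega(A)=\frac{r-2}{4},\]
whether $k$ is algebraically closed or finite. In this case the suprema in (\ref{omega}) are attained.
\end{example}

\begin{example}\label{strict}
Let $k$ be finite, let $k'/k$ be the quadratic extension, and let $A$ be the algebra of Example \ref{kronecker} over $k'$, regarded as a $k$-algebra. An $A$-module of dimension $2n$ over $k$ is a representation of the quiver of dimension $n$ over $k'$. By Theorem \ref{finite}(a),
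\[\omega(A)=\frac{r-2}{8}.\]
On the other hand, $A_{\cl k}$ is the path algebra of two disjoint copies of the quiver, so $a_2(A)=(r-2)/4$ by \cite[\S10]{scavia}. Thus the field extensions in Theorem \ref{finite}(b) cannot be avoided.
\end{example}

\end{document}
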